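\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbf E}
\newcommand{\Pp}{\mathbf P}
\newcommand{\Q}{\mathcal Q}
\newcommand{\ts}{\theta^\star}
\newcommand{\tth}{\widehat\theta}
\newcommand{\tW}{\widetilde W}
\newcommand{\av}[1]{\overline{#1}}
\newcommand{\eps}{\varepsilon}

\title{Edgeworth expansions of every order for residuals and goodness-of-fit tests of marked Gibbs point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Coeurjolly and Lavancier proved that the residuals of a stationary finite range Gibbs point process are asymptotically normal, and deduced $\chi^2$ goodness-of-fit tests. We show that suitably studentized residuals have an Edgeworth expansion of every order. The parameter is estimated, the interaction need only be integrable, and no mixing, uniqueness or stationarity is assumed. The expansion holds in total variation after a vanishing Gaussian perturbation. Under a non-lattice condition it holds without perturbation, to every order for finite range models and with two correction terms in general. The error in the level of the tests is then of the order of the inverse volume, which is optimal. For the perturbed test, and for non-lattice finite range models, a correction computed from the data brings this error below any prescribed power of the volume. We verify the assumptions for quadrat tests in several classical models, at every activity.
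\end{abstract}

\section{Introduction}

Residuals of spatial point processes were introduced by Baddeley, Turner, M{\o}ller and Hazelton \cite{BTMH}. They compare the two sides of the Georgii--Nguyen--Zessin formula at the fitted parameter. Coeurjolly and Lavancier \cite{CL13} proved their asymptotic normality for stationary marked Gibbs processes with finite range. They obtained $\chi^2$ tests based either on one test function in several quadrats or on several test functions in one window. Their theorem builds on limit theorems for conditionally centered fields \cite{JK,CJ}, so it needs no mixing and covers phase transitions. It gives no estimate of the error in the level.

The theory has since been extended in several directions. A fast covariance estimator is given in \cite{CR}. The pseudolikelihood score is shown to be asymptotically normal for potentials of order $|x|^{-s}$, $s>2d$, in \cite{CL17}, and for inhomogeneous models in \cite{BC}. Deb \cite{Deb} proves a studentized limit theorem for conditionally centered sums in sparse and dense spin systems. These results carry no rate. Torrisi \cite{To} bounds the distance from an innovation to the normal law by Stein's method, and rates for general statistics are known under weak dependence \cite{HOS,CXY}. To our knowledge, Edgeworth expansions for Gibbs point processes have only been obtained under mixing conditions, see Jensen \cite{J}, who follows G\"otze and Hipp \cite{GH}. Such conditions restrict the activity or the strength of the interaction.

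We prove that the higher order theory of residuals needs no such restriction. Let $n$ be the volume of the window. Theorem~\ref{main} expands the law of the studentized residuals in powers of $n^{-1/2}$, to every order, in both frameworks of \cite{CL13}. Under a non-lattice condition, or after a small randomization, the $\chi^2$ tests have level $\alpha+O(n^{-1})$. Theorem~\ref{corrected} improves this to $\alpha+O(n^{-m})$ for any $m$. The price, compared with \cite{CL13}, is that we use a different covariance estimator, require moments of all orders, and take the estimator to solve a Takacs--Fiksel equation, as the maximum pseudolikelihood estimator (MPLE) does.

Without mixing, no rate is available in the ergodic theorem for the empirical covariance. We never replace this covariance by a limit. We only use that adding one point changes it by $O(1/n)$, and we integrate by parts repeatedly. Several ingredients are classical: self-normalization \cite{CJ}, the duality formula used in \cite{To}, stochastic expansions of estimators \cite{BG}, a differential equation for the characteristic function \cite{Ti}, and the inversion of expansions \cite{Ha}. The argument is related to the expansion of Skorohod integrals on Wiener space in \cite{NY}. To check non-degeneracy we use isolated configurations, as in \cite{JK,CL13}, and a counting argument modelled on Kesten's pattern theorem \cite{Ke}.

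Section~\ref{s-back} defines the residuals and their studentization. Section~\ref{s-asy} states the expansion and Section~\ref{s-gof} its consequences for tests. Section~\ref{s-exp} treats exponential models. The proofs are in Section~\ref{s-proofs} and rest on two appendices.

\section{Background and definition of studentized residuals}\label{s-back}

\subsection{Notation}

The space $\mathbb S=\R^d\times\mathbb M$ carries the product $\mu$ of Lebesgue measure and a probability on the marks. We identify a subset of $\R^d$ with its product with $\mathbb M$, and $|x-y|$ is the distance between positions. A configuration $\varphi$ is a locally finite counting measure on $\mathbb S$. We write $\varphi_\Lambda$ for its restriction to $\Lambda$ and $\varphi\pm x$ for the addition or removal of a point.

The window $\Lambda$ is a bounded Borel set of volume $n\to\infty$. The model and the law of the point process $\Phi$ may vary with $\Lambda$, provided the dimensions and the constants in the assumptions do not. An event holds \emph{with overwhelming probability} (w.o.p.) if its complement has probability $O(n^{-K})$ for every $K$. We write $X\prec a_n$ if $|X|\le n^\eps a_n$ w.o.p.\ for every $\eps>0$.

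The parameter ranges over a ball $\mathcal V\subset\R^p$ of fixed radius centered at the true value $\ts$, and $p=0$ is allowed. A \emph{field} is a measurable function $f(x,\varphi;\theta)$. A \emph{functional} is a field that does not depend on $x$. In probabilistic statements, an omitted parameter is $\ts$.

\subsection{Innovations and residuals}

We assume that $\Phi$ has Papangelou intensity $\lambda(x,\varphi;\ts)$ in $\Lambda$, that is, for all $f\ge0$,
\begin{equation}\label{gnz}
\E\sum_{x\in\Phi_\Lambda}f(x,\Phi-x)=\E\int_\Lambda f(x,\Phi)\lambda(x,\Phi)\,\mu(dx).
\end{equation}
In \cite{CL13}, $\lambda=e^{-V}$ with $V$ the local energy. For each $\theta$ put
\[
{\textstyle\int} f=\int_\Lambda f(x,\varphi)\,\mu(dx),\qquad \av f=\frac1n{\textstyle\int} f,\qquad
\delta(f)=\sum_{x\in\varphi_\Lambda}f(x,\varphi-x)-{\textstyle\int} f\lambda .
\]
At $\ts$, $\delta(f)$ is the $f$-innovation, with the opposite sign to \cite{CL13}. Let $D_xF(\varphi)=F(\varphi+x)-F(\varphi)$, and let $DF$ be the field $(x,\varphi)\mapsto D_xF(\varphi)$. For $x\in\Lambda$,
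\begin{equation}\label{Ddelta}
D_x\delta(f)=f(x,\varphi)+\sum_{y\in\varphi_\Lambda}D_xf(y,\varphi-y)-\int_\Lambda D_x(f\lambda)(y,\varphi)\,\mu(dy).
\end{equation}
Applied to $f(x,\varphi)F(\varphi+x)$, formula \eqref{gnz} gives, for integrable terms, the duality
\begin{equation}\label{dual}
\E[\delta(f)F]=n\,\E\,\av{\lambda f\,DF}.
\end{equation}

Let $h$ be a vector of $q\geq1$ test functions and $g$ a vector of $p$ estimating functions. Put $u=(h,g)$ and $I=(I_h,I_g)=\delta(u)$. The estimator $\tth$ solves $I_g(\tth)=0$; the MPLE corresponds to $g=\nabla_\theta\log\lambda$. The residuals are $I_h(\tth)$. Quadrats enter through indicator factors in $h$.

Let $A_h=\av{h(\nabla_\theta\lambda)^T}$ and $A_g=\av{g(\nabla_\theta\lambda)^T}$, and let $\Gamma$ be the symmetric part of $\av{\lambda\,u\,(DI)^T}$. By \eqref{dual}, $n\E\Gamma$ is exactly the covariance of $I$. This is the variance formula of \cite{BMP}, and $\Gamma$ is a variant of the estimator of \cite{CR}. The \emph{studentized residuals} are
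\[
W=n^{-1/2}\,\Sigma(\tth)^{-1/2}I_h(\tth),\qquad
\Sigma=\Pi\Gamma\Pi^T,\qquad \Pi=(\mathrm{Id}_q,\,-A_hA_g^{-1}).
\]
Every statistic is set to $0$ when it is undefined.

\section{Asymptotic expansions}\label{s-asy}

\subsection{Assumptions}

Fix a nonincreasing $\psi:[0,\infty)\to[0,1]$ with $\psi(0)=1$ and $\int_{\R^d}\psi(|x|)dx<\infty$. Let $N_\psi(x,\varphi)=\sum_{y\in\varphi}\psi(|x-y|)$.

\begin{itemize}
\item[\textbf{[Mod]}] The window meets $O(n)$ unit lattice cubes, and $\sup_{x\in\Lambda}\E e^{rN_\psi(x,\Phi)}\le C_r$ for every $r$. The fields $\lambda$ and $u$ are smooth in $\theta$. For each of their $\theta$-derivatives $f$, of order zero or more, and each $k\ge0$, there is $C$ such that, for $x,y_1,\dots,y_k\in\Lambda$ and $\theta\in\mathcal V$,
\begin{equation}\label{mod}
|D_{y_1}\cdots D_{y_k}f(x,\varphi;\theta)|\le Ce^{CN_\psi(x,\varphi)}\prod_{l=1}^k\psi(|x-y_l|).
\end{equation}
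\item[\textbf{[E]}] W.o.p., $I_g(\tth)=0$ and $|\tth-\ts|\le n^{-1/4}$.
\item[\textbf{[PD]}] There are $c>0$ and $C_0\ge1$ such that, w.o.p., $\|A_g^{-1}\|+\|A_hA_g^{-1}\|\le C_0$ and
\[
\av{\lambda\,(w\cdot DI)^2}\ge c|w|^2\quad\text{for all } w\in\mathsf C:=\{(w_h,w_g):|w_g|\le3C_0|w_h|\}.
\]
\end{itemize}

The \emph{range is finite} if $\lambda$ and $u$ depend only on the points of $\varphi$ within a fixed distance $R_0$ of $x$. With $\psi=\mathbf 1_{[0,R_0]}$, condition \eqref{mod} then just asks for at most exponential growth in the number of these points.

The \emph{derived fields} form the smallest algebra that contains the constants and all $\theta$-derivatives of $\lambda$ and $u$, and is stable under $f\mapsto D\!\int\! f$ and $f\mapsto D\delta(f)$. It is stable under $\partial_\theta$, because
\begin{equation}\label{dtheta}
\partial_\theta\delta(f)=\delta(\partial_\theta f)-{\textstyle\int} f\,\partial_\theta\lambda .
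\end{equation}
If the range is finite, each derived field has a finite range. The following non-lattice condition is needed only for part of the theorem.

\begin{itemize}
\item[\textbf{[Cr]}] For each vector $f$ of derived fields there is $c>0$ such that, w.o.p.,
\[
\av{\lambda\,|e^{i(w\cdot DI+w'\cdot f)}-1|^2}\ge c\quad\text{for all } w\in\mathsf C,\ |w|\ge1,\ |w'|\le n^{-1/8}|w|.
\]
\end{itemize}

\subsection{Edgeworth expansion of the residuals}

Let $\gamma$ be the standard normal density on $\R^q$, and let $Z\sim\gamma$ be independent of $\Phi$.

\begin{theorem}\label{main}
Assume \textbf{[Mod]}, \textbf{[E]} and \textbf{[PD]}. Put $\kappa_0=1/2$ in general, $\kappa_0=3/2$ under \textbf{[Cr]}, and $\kappa_0=\infty$ if \textbf{[Cr]} holds and the range is finite. There are real polynomials $\pi_1,\pi_2,\dots$, each with degree and coefficients bounded in $n$, and with $\pi_l(-y)=(-1)^l\pi_l(y)$, such that the signed measures
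\[
\nu_m(dy)=\Big(1+\sum_{l=1}^{m-1}n^{-l/2}\pi_l(y)\Big)\gamma(y)\,dy
\]
satisfy, for every $m\ge1$ and $0<\kappa<\kappa_0$,
\begin{align}
\big\|\mathrm{Law}(W+n^{-\kappa}Z)-\nu_m*\mathrm{Law}(n^{-\kappa}Z)\big\|_{TV}&=O(n^{-m/2}),\label{tv}\\
\sup_{B\ \mathrm{convex}}|\Pp(W\in B)-\nu_m(B)|&=O(n^{-m/2}+n^{-\kappa}).\label{cvx}
\end{align}
In particular, for a finite range model satisfying \textbf{[Cr]}, the left side of \eqref{cvx} is $O(n^{-m/2})$ for every $m$.
\end{theorem}

\begin{remark}
The matrix $\Sigma(\tth)$ need not converge. When it converges in probability to a constant, the case $m=1$ gives a normal limit for $n^{-1/2}I_h(\tth)$, as in \cite{CL13}. For an infinite range, $W$ involves any points of $\Phi$ outside $\Lambda$. It is computable when $\Phi$ lives in the observed region, as in \cite{BTMH}; we do not treat truncation errors.
\end{remark}

\section{Accuracy of goodness-of-fit tests}\label{s-gof}

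For $\tau\ge0$ let $T_\tau=|W+\tau Z|^2/(1+\tau^2)$. The test rejects when $T_\tau$ exceeds the quantile $\chi^2_{1-\alpha}(q)$. It is not randomized when $\tau=0$.

\begin{corollary}\label{level}
Assume \textbf{[Mod]}, \textbf{[E]} and \textbf{[PD]}. Let $\tau=n^{-\kappa}$ with $0<\kappa<1/2$, or let $\tau=0$ and assume \textbf{[Cr]}. Then
\[
\sup_{t}|\Pp(T_\tau\le t)-\Pp(\chi^2(q)\le t)|=O(n^{-1}).
\]
\end{corollary}

\begin{proof}
Take $m=2$ in \eqref{tv}, or in \eqref{cvx} with $\kappa=1$. The odd term integrates to zero over centered balls.
\end{proof}

The coefficients of the $\pi_l$ depend on the law of $\Phi$, which $\ts$ does not determine at a phase transition. They can nevertheless be compensated. Call a functional \emph{explicit} if it is a polynomial, with known bounded coefficients, in averages $\av f$ of derived fields, the entries of $A_g^{-1}$, and the entries of the map $B\mapsto B^{-1/2}$ and of its derivatives at $B=\Sigma$.

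\begin{theorem}\label{corrected}
Assume \textbf{[Mod]}, \textbf{[E]} and \textbf{[PD]}. Let $\tau=n^{-\kappa}$ with $0<\kappa<1/2$, or let $\tau=0$ and assume \textbf{[Cr]} and a finite range. For every $\alpha\in(0,1)$ and $m\ge1$ there are explicit functionals $b_1,\dots,b_{m-1}$, whose formulas involve neither $\ts$ nor the law of $\Phi$, such that
\begin{equation}\label{Wstar}
W^*=\Big(1+\sum_{j=1}^{m-1}n^{-j}b_j(\tth)\Big)W
\end{equation}
satisfies $\Pp\big(|W^*+\tau Z|^2>(1+\tau^2)\chi^2_{1-\alpha}(q)\big)=\alpha+O(n^{-m})$.
\end{theorem}

\begin{proposition}\label{sharp}
(a) Without \textbf{[Cr]}, the distance in Corollary~\ref{level} for $\tau=0$ can be at least $cn^{-1/2}$, and $\kappa_0=1/2$ cannot be increased.
(b) With \textbf{[Cr]} and a finite range, this distance can be at least $cn^{-1}$.
\end{proposition}

\section{Application to exponential models}\label{s-exp}

Statements about almost every finite configuration refer to $\mu^{\otimes k}$, for each $k\ge0$.

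\begin{itemize}
\item[\textbf{[Hom]}] The model is $\lambda=\exp(-\theta\cdot v)$ with $v$ translation invariant and $\lambda(\cdot\,;\ts)\le K_0$. For $b\neq0$, $b\cdot v(x,\xi)$ does not vanish for almost every $x$ and finite $\xi$. The process lives in a set $O\supset\Lambda$ and satisfies \eqref{gnz} there. The estimator is the MPLE, so $g=-v$. The window is a cube split into $J\ge1$ equal cubes $\Lambda_j$, and $u$ equals a translation invariant field $u^{(j)}$ for $x\in\Lambda_j$. The objects $J,v,u^{(j)},\ts$ do not depend on $n$. The fields $\lambda$ and $u^{(j)}$ satisfy \eqref{mod} on all of $\mathbb S$. When $N_\psi(x,\varphi)<\infty$, their values are the limits of their values at the restrictions of $\varphi$ to large balls.
\end{itemize}

Taking $O=\R^d$ covers every infinite volume Gibbs measure, and $O=\Lambda$ gives the finite model. The conditions on $\lambda$ hold for the identifiable models satisfying assumption \textbf{[Exp]} of \cite{CL13} near $\ts$. They also hold for pair potentials $\phi=\sum_l\theta_l\phi_l$ with $\ts_l>0$ and linearly independent $\phi_l$, $0\le\phi_l\le C\psi(|\cdot|)$. Raw residuals (test function $1$) always satisfy \eqref{mod}. Pearson and inverse residuals (test functions $\lambda^{-1/2}$ and $\lambda^{-1}$) do so for these pair potentials, and for finite range models with $|v|\le C(1+N_\psi)$.

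\begin{itemize}
\item[\textbf{[Lip]}] One of the following holds for all $\theta$-derivatives $f$ of $\lambda$ and the $u^{(j)}$.
(i) The range is finite, and there is a finite set $\mathcal R$ such that $f(x,y_1+\dots+y_k)$ is Lipschitz, with a constant depending on $f$ and $k$, when one of the $k+1$ points moves along a segment on which its distances to the others avoid $\mathcal R$.
(ii) The difference in \eqref{mod} is $C^1$ in the position of each of $x,y_1,\dots,y_k$, and its gradients obey a bound of the same form.
\end{itemize}

The Strauss and area-interaction models satisfy (i). The pair potentials above satisfy (ii) if they are $C^1$ with $|\nabla\phi_l|\le C\psi(|\cdot|)$.

For a translation invariant field $f$ and a finite configuration $\xi$ put, at $\ts$,
\[
\mathcal I_f(\xi)=\sum_{x\in\xi}f(x,\xi-x)-\int_{\mathbb S}\big((f\lambda)(x,\xi)-(f\lambda)(x,\emptyset)\big)\mu(dx).
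\]
Call $f$ \emph{null} if $\mathcal I_f=0$ almost everywhere, and \emph{flat} if $\nabla_xD_x\mathcal I_f(\xi)=0$ almost everywhere. Both properties define linear spaces, and neither involves the Gibbs measure.

\begin{proposition}\label{verify}
Under \textbf{[Hom]}, assumptions \textbf{[Mod]} and \textbf{[E]} hold.
\begin{itemize}
\item[(a)] If for every $w$ with $w_h\ne0$ some $w\cdot u^{(j)}$ is not null, then \textbf{[PD]} holds.
\item[(b)] If \textbf{[Lip]} holds and for every such $w$ some $w\cdot u^{(j)}$ is not flat, then \textbf{[PD]} and \textbf{[Cr]} hold.
\end{itemize}
\end{proposition}

The quadrat test with $J-1$ degrees of freedom uses the contrasts $h_j=h_0(\mathbf 1_{\Lambda_j}-\mathbf 1_{\Lambda_J})$, $1\le j<J$, for one translation invariant test function $h_0$.

\begin{corollary}\label{quadrat}
Assume \textbf{[Hom]} for the quadrat test. If $h_0(\cdot,\emptyset)>0$, as for raw, Pearson and inverse residuals, then \textbf{[PD]} holds. For raw residuals, \textbf{[Cr]} holds for every unmarked model with a nonzero pair potential satisfying \textbf{[Lip]}, and for the area-interaction model with nonzero interaction.
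\end{corollary}

Thus, for Strauss and area-interaction processes at every activity, the non-randomized quadrat test has an expansion of every order and can be corrected to any order.

\begin{remark}
For these two models, part (a) also covers the empty space functions $h_j=\mathbf 1\{\mathrm{dist}(x,\varphi)\le r_j\}/\lambda$, with distinct radii $r_j>0$ different from the Strauss radius. Indeed $\mathcal I_{w\cdot u}(x+y)$ jumps at $|x-y|=r_j$ if the coefficient of $h_j$ is nonzero. This observation is from \cite[Appendix B]{CL13}.
\end{remark}

\section{Proofs}\label{s-proofs}

A smooth function is \emph{tame} if it and each of its derivatives grow at most polynomially. By Lemma~\ref{calc} in Appendix~\ref{a-calc}, for a derived field $f$, the variables $f(x,\Phi)$, $\sup_\theta|\av f|$, $\sup_\theta|\delta(f)|/n$ and $n^{-1/2}\delta(f)$ have bounded moments of all orders. In particular they are $\prec1$. We prove Theorem~\ref{main} for every statistic $W^*$ of the form \eqref{Wstar}.

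\subsection{Stochastic expansion}

Let $\Gamma'$ be defined as $\Gamma$, with $u$ replaced by $DI$ and $I$ by $\delta(DI)$. Let $M=1+\mathrm{Tr}(\Gamma'^2)$.

\begin{lemma}\label{pos}
There is $c_1>0$ such that $M\Sigma\ge c_1\mathrm{Id}$ w.o.p.
\end{lemma}

\begin{proof}
Fix $|w|\le1+C_0$ and $\eta\in[0,1]$. Put $f_1=w\cdot u$, $f_2=\eta\,w\cdot DI$, $S_j=n^{-1/2}\delta(f_j)$, $\Gamma_{jk}=\av{\lambda f_jD\delta(f_k)}$ and
\[
Q=\Gamma_{11}-2\Gamma_{21}+\Gamma_{22}=w^T\Gamma w-2\eta\,\av{\lambda(w\cdot DI)^2}+\eta^2w^T\Gamma'w .
\]
Let $Q^-$ be the negative part, $r\ge3$, $F=(Q^-)^{r-1}$ and $y=\|Q^-\|_{L^r}$. By \eqref{dual},
\[
\E[S_jS_kF]=\E[\Gamma_{jk}F]+n^{-1/2}\,\E\int_\Lambda\lambda f_j\,S_k(\Phi+x)\,D_xF\,\mu(dx).
\]
Now $|D_xF|\le r|D_xQ|(Q^-+|D_xQ|)^{r-2}$, and $nD_xQ$ has bounded moments. H\"older's inequality gives
\[
0\le\E[(S_1-S_2)^2F]\le-y^r+Cn^{-1/2}(y+n^{-1})^{r-2},
\]
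so $y\le Cn^{-1/4}$. Since $Q$ is a polynomial in $(w,\eta)$ with coefficients $\prec1$, a union bound over an $n^{-1}$-net shows that, w.o.p., $Q\ge-n^{-1/5}$ for all $(w,\eta)$ simultaneously. Take $w=\Pi^Ta$ with $|a|=1$, and $\eta=c'/M$ with $c'$ small. Then \textbf{[PD]} gives $a^T\Sigma a\ge c''/M-n^{-1/5}$. We conclude because $M\prec1$.
\end{proof}

An explicit functional is a function of a finite vector $Y$ of averages of derived fields. In the space of values of $Y$, consider the open set
\[
\mathcal G=\{\|A_g^{-1}\|<2C_0,\ \|A_hA_g^{-1}\|<2C_0,\ M\Sigma>\tfrac12c_1\mathrm{Id}\}.
\]
Each explicit functional agrees on $\mathcal G$ with a tame function. For $A_g^{-1}$, multiply by a smooth cutoff. A derivative of order $j$ of $B^{-1/2}$ at $\Sigma$ equals $M^{j+1/2}$ times its value at $M\Sigma$, to which a fixed cutoff applies. We call these tame functions \emph{coefficients}. They are stable under sums, products and partial derivatives. Let $L$ be a matrix of coefficients equal to $\Sigma^{-1/2}\Pi$ on $\mathcal G$, so that
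\begin{equation}\label{white}
L\Gamma L^T=\mathrm{Id}\quad\text{on }\mathcal G .
\end{equation}
The same construction gives a tame $\chi_0$ with values in $[0,1]$, supported in $\mathcal G$, with $\chi_0(Y)=1$ w.o.p.

\begin{lemma}\label{stoch}
For every $K$ there is a vector $f$ of derived fields, with first block $u$, such that, with $X=\delta(f)$ and $Y=\av f$, we have $|W^*-\tW|\le n^{-K}$ w.o.p., where
\begin{equation}\label{H}
\tW=\sqrt n\,H(X/n,Y),\qquad H(\zeta,y)=L(y)\zeta_u+\sum n^{-j}b_{j,\beta}(y)\zeta^\beta .
\end{equation}
The sum is finite, the $b_{j,\beta}$ are vectors of coefficients, and $j\ge0$, $|\beta|\ge1$, $j+|\beta|\ge2$.
\end{lemma}

\begin{proof}
Write $\zeta=X/n\prec n^{-1/2}$ and $\vartheta=\tth-\ts$, enlarging $f$ as needed. By \eqref{dtheta}, each derivative of $I/n$ at $\ts$ is a component of $\zeta$ plus an average. Taylor's formula turns $I_g(\tth)=0$ into
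\[
\vartheta=A_g^{-1}\Big(\zeta_g+\zeta_{\nabla g}\vartheta+\sum_{2\le|\beta|\le k}\frac{\partial_\theta^\beta I_g}{n\,\beta!}\vartheta^\beta\Big)+\rho_k,\qquad \rho_k\prec|\vartheta|^{k+1}.
\]
With \textbf{[E]}, the case $k=1$ gives $\vartheta\prec n^{-1/2}$. Substitute the identity into itself $k$ times. Up to an error $\prec n^{-(k+1)/2}$, this writes $\vartheta$ as a polynomial in $\zeta$, with no constant term and with linear part $A_g^{-1}\zeta_g$. W.o.p.\ $Y(\tth)\in\mathcal G$, so $\Sigma(\tth)^{-1/2}$ and $b_j(\tth)$ are coefficients evaluated at $Y(\tth)$. Insert the polynomial in their Taylor expansions and in that of $I_h(\tth)/n$. The linear part of the latter is $\zeta_h-A_hA_g^{-1}\zeta_g=\Pi\zeta_u$. Taking $k$ large gives \eqref{H}.
\end{proof}

\subsection{Low frequencies}

Put $S=X/\sqrt n$ and $z=it$, $t\in\R^q$. Consider finite sums of terms $n^{-l/2}z^{\beta'}b(Y)S^\beta$, with $l\ge0$ and $b$ a coefficient; the vector $Y$ may be enlarged at will. Such a sum is \emph{even} (\emph{odd}) if $l+|\beta'|+|\beta|$ is even (odd) in every term. By \eqref{H}, $\tW=LS_u+n^{-1/2}\cdot(\text{even})$, which is odd. Write $\langle F\rangle=\E[Fe^{z\cdot\tW}]$, and let $\mathcal E_m$ denote any error $O(n^{-m/2}(1+|t|)^C)$.

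\begin{lemma}\label{low}
For every even or odd $F$ and every $m\ge0$,
\[
\langle F\rangle=e^{-|t|^2/2}\sum_{l<m}n^{-l/2}p_l(z)+\mathcal E_m .
\]
Each $p_l$ is a finite sum of monomials $\E[b(Y)]z^\beta$, and $n^{-l/2}p_l$ has the parity of $F$. If $F=b(Y)$, then $p_0=\E b(Y)$.
\end{lemma}

\begin{proof}
Regard $G=Fe^{z\cdot\tW}$ as a function of $(S,Y)$. Adding a point moves $S$ by $n^{-1/2}DX$ and $Y$ by $n^{-1}U$, where $DX$ and $U=nDY$ are vectors of derived fields. By \eqref{dual} and Taylor's formula,
\begin{equation}\label{ibp}
\E[S_aG]=\sum_{1\le|\beta|+|\beta'|\le m}\frac{n^{(1-|\beta|-2|\beta'|)/2}}{\beta!\,\beta'!}\,
\E\Big[\av{\lambda f_a(DX)^\beta U^{\beta'}}\ \partial_S^\beta\partial_Y^{\beta'}G\Big]+\mathcal E_m .
\end{equation}
The remainder is controlled by tameness and the moment bounds. Since $z\cdot\tW$ is even, $\partial_S$ reverses the parity of the factor in front of $e^{z\cdot\tW}$, and $\partial_Y$ preserves it. So every term has the parity of $S_aF$. Moreover $\partial_S\tW$ is a coefficient up to terms carrying $n^{-1/2}$. Hence the terms of \eqref{ibp} with no extra factor $n^{-1/2}$ have degree in $S$ at most that of $F$.

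We use induction on $m$, the case $m=0$ being trivial. The induction hypothesis handles all terms with a factor $n^{-1/2}$. For the others, \eqref{ibp} lowers the degree in $S$. It remains to treat $F=b(Y)$. Apply \eqref{ibp} to the components of $bLS_u$ and use \eqref{white}. We obtain
\begin{equation}\label{stein}
z\cdot\langle b\tW\rangle=-|t|^2\langle b\rangle+n^{-1/2}z\cdot\langle F'\rangle+|t|\,\mathcal E_m
\end{equation}
for an even vector $F'$. Let $p_l'$ be the polynomials attached to $F'$, and let $\Theta(s)=\E[be^{sz\cdot\tW}]$ for $0\le s\le1$. Then \eqref{stein} at $sz$ reads
\[
\Theta'(s)=-s|t|^2\Theta(s)+e^{-s^2|t|^2/2}\sum_{l<m-1}n^{-(l+1)/2}z\cdot p'_l(sz)+\mathcal E_m .
\]
Solving this equation proves the claim, with $p_0=\E b$ and $p_{l+1}(z)=\int_0^1z\cdot p_l'(sz)\,ds$.
\end{proof}

For $F=1$, define $\pi_l$ by $\pi_l\gamma=p_l(-\nabla)\gamma$. The recursion for $p_l$ uses only the terms of $\tW$ up to order $n^{-l/2}$, so $\pi_l$ does not depend on $m$ or on a large $K$.

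\subsection{High frequencies}

\begin{lemma}\label{high}
Let $\eps>0$ and $\kappa<\kappa_0$. For every $K$, $\E e^{it\cdot\tW}=O(n^{-K})$ uniformly in $n^\eps\le|t|\le n^\kappa$.
\end{lemma}

\begin{proof}
\emph{First step: reduction to linear phases.} Put $s=t/\sqrt n$ and $\mathbf X=(X,nY)\in\R^N$, so that $t\cdot\tW=n\,s\cdot H(\mathbf X/n)$. Fix a large integer $K'$, and then a small $\eps'>0$. Let
\[
\chi(\zeta,y)=\chi_0(y)\chi_1(n^{1/5}\zeta)\chi_1(n^{-\eps'}y),
\]
where $\chi_1$ is a bump function equal to $1$ on the unit ball. W.o.p.\ $\chi(\mathbf X/n)=1$. The derivatives of $\chi$ of order $k\le K'$ are $O(n^{k/5})$. By Fourier inversion,
\begin{gather*}
\E\big[\chi(\mathbf X/n)e^{it\cdot\tW}\big]=\int a(\omega)\,\E e^{i\omega\cdot\mathbf X}\,d\omega,\\
a(\omega)=\Big(\frac n{2\pi}\Big)^N\int\chi(\mathbf y)e^{in(s\cdot H(\mathbf y)-\omega\cdot\mathbf y)}d\mathbf y .
\end{gather*}
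Let $\rho(\omega)$ be the distance from $\omega$ to $\nabla(s\cdot H)(\mathrm{supp}\,\chi)$, and let $\mathcal O=\{\rho\le|s|n^{-1/6}\}$. For $\omega\notin\mathcal O$, the gradient of $s\cdot H-\omega\cdot\mathbf y$ has norm at least $\rho\ge n^{-2/3}$ on the support. Its further derivatives up to order $K'$ are $O(|s|n^{C\eps'})=O(\rho n^{1/5})$. Integrating by parts $K'$ times along the gradient gives
\[
|a(\omega)|\le Cn^{2N}(n^{4/5}\rho)^{-K'},\qquad n^{4/5}\rho\ge n^{2/15}.
\]
Hence $\int_{\mathcal O^c}|a|=O(n^{-K})$ for large $K'$. Also $\int_{\mathcal O}|a|$ is bounded by a power of $n$. It suffices to show that $\E e^{i\omega\cdot\mathbf X}$ is smaller than every power of $n$, uniformly on $\mathcal O$.

On the support of $\chi$, \eqref{H} gives $\nabla(s\cdot H)=(\Pi^T\Sigma^{-1/2}s,0)+O(|s|n^{-1/5+C\eps'})$, and the eigenvalues of $\Sigma$ lie in $[n^{-C\eps'},n^{C\eps'}]$. Write $\omega=(w,w')$, with $w$ dual to $I$. For some $\kappa'<\kappa_0$ and large $n$, every $\omega\in\mathcal O$ therefore satisfies
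\[
w\in\mathsf C,\qquad|w'|\le n^{-1/8}|w|,\qquad n^{(\eps-1)/2}\le|\omega|\le n^{\kappa'-1/2}.
\]

\emph{Second step: linear phases.} Let $\varrho=\min(|\omega|,1)$ and $f_\omega=(e^{i\omega\cdot D\mathbf X}-1)/\varrho$. We claim that $\av{\lambda|f_\omega|^2}\ge c$ w.o.p. If $\kappa_0=1/2$, then $|\omega|$ is bounded by a negative power of $n$, and the claim follows from \textbf{[PD]}, the moment bounds and $|e^{iy}-1|^2\ge y^2-y^4$. Under \textbf{[Cr]} it is immediate for $|w|\ge1$. For $|w|<1$, apply \textbf{[Cr]} to $k\omega$ with $k=\lceil1/|w|\rceil$, and use $|e^{iky}-1|\le k|e^{iy}-1|$.

We now use the classes $\Q_\sigma$ of Appendix~\ref{a-calc}. By Lemma~\ref{calc}(a), $f_\omega\in\Q_\sigma$ with $\sigma=\max(|\omega|,1)$. If the range is finite and $|\omega|\ge1$, then $f_\omega$ is bounded by $2$ and has a finite range, so we may take $\sigma=1$. For each of the three values of $\kappa_0$, the ratio $\sqrt{\sigma/n}/\varrho$ is thus bounded by a negative power of $n$. Lemma~\ref{decay} concludes.
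\end{proof}

\subsection{Proof of Theorem~\ref{main}}

Let $\tau=n^{-\kappa}$ and take $K>\kappa+m$ in Lemma~\ref{stoch}. The laws of $W^*+\tau Z$ and $\tW+\tau Z$ are then within $O(n^{-m})$ in total variation.

Let $\Delta(t)$ be the difference between $\E e^{it\cdot\tW}$ and the Fourier transform of $\nu_{m+1}$, and fix $\kappa'\in(\kappa,\kappa_0)$. Use Lemma~\ref{low} for $|t|\le n^\eps$, Lemma~\ref{high} up to $n^{\kappa'}$, and the Gaussian factor beyond. This gives
\[
\int|\Delta(t)|e^{-\tau^2|t|^2/2}dt=O(n^{-(m+1)/2+C\eps}),
\]
with $C$ independent of $\eps$. So the densities of $\tW+\tau Z$ and of $\nu_{m+1}*\mathrm{Law}(\tau Z)$ differ by at most this order. Outside the ball of radius $n^\eps$, both measures have mass smaller than every power of $n$. Since $\|\nu_{m+1}-\nu_m\|_{TV}=O(n^{-m/2})$, taking $\eps$ small proves \eqref{tv}.

The Gaussian measure of the $\eta$-neighborhood of the boundary of a convex set is $O(\eta)$, uniformly in the set \cite[Corollary 3.2]{BR}. The density of $\nu_m$ is bounded by a multiple of a Gaussian density, and $\|\nu_m*\mathrm{Law}(\tau Z)-\nu_m\|_{TV}=O(\tau)$. As $|Z|\le\log n$ w.o.p., applying \eqref{tv} to the inner and outer parallel sets of $B$ at distance $\tau\log n$ gives an error $O(n^{-m/2}+\tau\log n)$. Increasing $\kappa$ slightly proves \eqref{cvx}. \qed

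\subsection{Proof of Theorem~\ref{corrected}}

Use Theorem~\ref{main} at order $2m$. By parity, the rejection probability for any statistic \eqref{Wstar} is
\[
\alpha+\sum_{j=1}^{m-1}n^{-j}\E e_j(Y)+O(n^{-m}),
\]
where the coefficients $e_j$ are produced by the recursion in Lemma~\ref{low}. Suppose that $b_1,\dots,b_{j-1}$ have been chosen so that $e_1=\dots=e_{j-1}=0$. Adding $n^{-j}b_j$ in \eqref{Wstar} changes $\tW$ into $\tW+n^{-j}F$, where $F=b_j\tW+n^{-1/2}\cdot(\text{even})$. The new characteristic function is $\sum_{k\le m}\langle(n^{-j}z\cdot F)^k\rangle/k!+\mathcal E_{2m+2}$.

By Lemma~\ref{low} and \eqref{stein}, it has an expansion of the same type, in which $p_l$ is unchanged for $l<2j$ and $p_{2j}$ gains $(z\cdot z)\E b_j$. The preceding proof applies to this expansion. Hence $e_j$ becomes $e_j+k_\alpha b_j/(1+\tau^2)$, where
\[
k_\alpha=\int_{|y|^2>\chi^2_{1-\alpha}(q)}\nabla^2\gamma(y)\,dy
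\]
is positive by the divergence theorem ($\nabla^2$ is the Laplacian). Choose $b_j=-(1+\tau^2)e_j/k_\alpha$. On $\mathcal G$ this is an explicit functional, obtained by purely formal operations from $\lambda$ and $u$. \qed

\subsection{Proof of Proposition~\ref{sharp}}

We shall use the following bound. If $G$ is Lipschitz on $[0,\rho]$ with constant at most $C$ and $|G(\rho)-G(0)|\ge c$, then for all $R\ge1$,
\begin{equation}\label{osc}
\int_0^\rho|e^{iRG(s)}-1|^2ds\ge\frac1C\Big|\int_{G(0)}^{G(\rho)}|e^{iRy}-1|^2dy\Big|\ge c'(c,C)>0 .
\end{equation}

(a) Take $\lambda=e^\theta$, $g=1$, and $h=\pm1$ on the two halves of a cube. Assumptions \textbf{[Mod]}, \textbf{[E]} and \textbf{[PD]} hold, and $W=(N_1-N_2)/\sqrt{N_1+N_2}$ with independent Poisson counts of equal mean. So $\Pp(W=0)\ge cn^{-1/2}$.

(b) Take $p=0$, $\lambda=1$, marks distributed as a uniform variable $V$ on $[-\sqrt3,\sqrt3]$, and let $h$ be the mark. Derived fields are polynomials in the mark, so \eqref{osc} gives \textbf{[Cr]}. We have $\E e^{itW}=\exp\{n(\E\cos(tV/\sqrt n)-1)\}$. This is at least $e^{-t^2/2}$ for all $t$, and at least $e^{-t^2/2}+c/n$ for $t\in[1,2]$. Integrating against $\gamma$ gives $\E e^{-T_0/2}\ge\E e^{-\chi^2(1)/2}+c'/n$. The difference of these expectations is at most the distance between the distribution functions. \qed

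\subsection{Proof of Proposition~\ref{verify}}

The exponential moments in \textbf{[Mod]}, and the bound $\|A_h\|\le C$ w.o.p., are proved in Appendix~\ref{a-pat}.

Suppose $f=w_0\cdot u^{(j)}$ is not null. Since $\mathcal I_f(\emptyset)=0$, there are $k\ge0$, a ball $B$ and a set $E\subset B^k$ of positive measure such that
\[
\int_B\lambda(x,\xi)\big(D_x\mathcal I_f(\xi)\big)^2\mu(dx)\ge c\quad\text{for }\xi\in E .
\]
All the quantities involved are bounded for fixed $k$, so the inequality persists for $w$ near $w_0$. Lemma~\ref{pattern} then gives $\av{\lambda(w\cdot DI)^2}\ge c'$ w.o.p., for all $w$ in a neighborhood of $w_0$.

The same argument applies to $b\cdot v$ in place of $D\mathcal I_f$. Covering the unit sphere by finitely many neighborhoods gives $A_g=\av{\lambda vv^T}\ge c\,\mathrm{Id}$ w.o.p. This fixes $C_0$. Covering the unit sphere of $\mathsf C$, on which $w_h\ne0$, proves (a).

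The log-pseudolikelihood is concave, with gradient $I_g\prec\sqrt n$ at $\ts$ and Hessian $-nA_g(\theta)$. W.o.p.\ $A_g(\theta)\ge\frac c2\mathrm{Id}$ on the ball $|\theta-\ts|\le n^{-1/4}$. So the maximum is attained in its interior, which proves \textbf{[E]}.

For (b), note that null fields are flat. Let $f=w_0\cdot u^{(j)}$ be not flat, with $|w_0|=1$, and let $f'$ be a vector of derived fields. There are a unit vector $e$, numbers $\rho,c>0$ and a bounded set of pairs $(x,\xi)$ of positive measure with the following properties. Along the segment $[x,x+\rho e]$ we have $\lambda(\cdot,\xi)\ge c$, and in case (i) the distances to $\xi$ avoid $\mathcal R$. Moreover $|D_{x+\rho e}\mathcal I_f(\xi)-D_x\mathcal I_f(\xi)|\ge c$. Let $E$ be a set of positive measure of configurations $\xi$ whose sections have measure bounded below, and apply Lemma~\ref{pattern}. We claim that, on the corresponding segments at occupied sites, $DI$ has a bounded Lipschitz constant and $f'$ has a Lipschitz constant $\prec1$.

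In case (i), the piecewise Lipschitz property passes to products and to the sums in \eqref{Ddelta}. It also passes to the integrals: when a point moves by $s$, the set of integration points whose distance to it meets $\mathcal R$ has measure $O(s)$. So the property holds for derived fields away from the boundaries of the quadrats. Taking $B$ large enough to contain their ranges proves the claim.

In case (ii), the bound on $\nabla_xD_xI$ follows from \eqref{Ddelta} by the estimates in Lemma~\ref{pattern}(a). For $f'$, replace the absolute value in the arrays of Appendix~\ref{a-calc} by the supremum norm plus the Lipschitz constant in any one of the variables, this variable ranging over a cell inside a single quadrat. The $\theta$-derivatives of $\lambda$ and $u$ belong to $\Q_1$ in this sense. So do products, by the rule $D_{x_1}\cdots D_{x_k}(f_1f_2)=\sum_{A_1\cup A_2=\{1,\dots,k\}}D_{x_{A_1}}f_1\,D_{x_{A_2}}f_2$. The proof of Lemma~\ref{calc}(b) applies with this norm in place of the absolute value. Hence the Lipschitz constant of $f'$ on each such cell has bounded moments, and a union bound proves the claim.

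Consequently, w.o.p., for $w$ near $w_0$ and $|w'|\le n^{-1/8}$, the function $w\cdot DI+w'\cdot f'$ satisfies the hypotheses of \eqref{osc} on all these segments. Integrate \eqref{osc} over $x$, sum over the occupied sites, and cover the unit sphere of $\mathsf C$. This proves \textbf{[Cr]}. \qed

\subsection{Proof of Corollary~\ref{quadrat}}

Here $w\cdot u^{(j)}=a_jh_0+w_g\cdot g$ with $\sum_ja_j=0$. If $w_h\ne0$, two of the $a_j$ differ. By linearity it suffices to show that $h_0$ is not null, respectively not flat.

Let $c_0>0$ be the average over the marks of $(h_0\lambda)(x,\emptyset)$. By \eqref{gnz},
\begin{multline*}
\E\mathcal I_{h_0}(\Phi_\Lambda)=nc_0+\E\int_\Lambda h_0(x,\Phi_\Lambda)\big(\lambda(x,\Phi)-\lambda(x,\Phi_\Lambda)\big)\mu(dx)\\
-\E\int_{\Lambda^c}\big((h_0\lambda)(x,\Phi_\Lambda)-(h_0\lambda)(x,\emptyset)\big)\mu(dx).
\end{multline*}
Add the points one at a time and use \eqref{mod}, \eqref{gnz} and $\lambda\le K_0$. Both expectations are bounded by $C\int_\Lambda\int_{\Lambda^c}\psi(|x-y|)\,dy\,dx=o(n)$. A null $h_0$ would make the left side vanish, so $h_0$ is not null.

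Let $h_0=1$. For a pair potential $\phi$ and activity $\lambda_0$, put $F=1-e^{-\phi}$. Then
\[
D_x\mathcal I_1(y)=1+\lambda_0\int_{\R^d}F-\lambda_0(F*F)(x-y).
\]
The function $F*F$ is continuous, positive at $0$, and tends to $0$ at infinity. For the area-interaction model, $D_x\mathcal I_1(y)$ is continuous, equals $1$ at $x=y$, and differs from $1$ for large $|x-y|$. In both cases it is nonconstant, and locally Lipschitz outside finitely many spheres. So $h_0$ is not flat. \qed

\appendix

\section{Difference calculus}\label{a-calc}

Let $\Delta_i$, $i\in\mathcal K$, be the nonempty cells $\Lambda\cap(i+[0,1)^d)$, so that $n\le|\mathcal K|\le Cn$. For an integer $r\ge1$ put
\[
\|F\|_r=\sup_\xi\Big(\E\sup_{\theta\in\mathcal V}|F(\Phi+\xi;\theta)|^r\Big)^{1/r},
\]
where $\xi$ has at most $r$ points, all in $\Lambda$. A function evaluated at $\ts$ is regarded as constant in $\theta$. Identities are understood almost surely at $\Phi+\xi$, for each fixed $\xi$. To a field $f$ attach the arrays
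\[
a_{k,r}(i_0,\dots,i_k)=\sup_{x_l\in\Delta_{i_l}}\|D_{x_1}\cdots D_{x_k}f(x_0,\cdot)\|_r .
\]
Let $|f|_{k,r}$ be the largest sum obtained by fixing one index and summing over the others. For $1\le\sigma\le n$, write $f\in\Q_\sigma$ if $|f|_{k,r}\le C_{k,r}\sigma^k$ for all $k\ge0$ and $r$. In what follows, the constants in the conclusions depend only on those in the hypotheses.

By \textbf{[Mod]}, the $\theta$-derivatives of $\lambda$ and $u$ are in $\Q_1$. For a functional $F$ we have $|F|_{k+1,r}=|\mathcal K|\,|DF|_{k,r}$. Therefore
\begin{equation}\label{func}
F\in\Q_\sigma\iff\|F\|_r\le C_r\text{ for all }r,\text{ and }(n/\sigma)DF\in\Q_\sigma .
\end{equation}

\begin{lemma}\label{calc}
Assume \textbf{[Mod]} and let $f\in\Q_\sigma$, possibly vector valued.
\begin{itemize}
\item[(a)] If $G$ is tame, then $G(f)\in\Q_\sigma$. In particular $\Q_\sigma$ is an algebra. If $G$ and all its derivatives are bounded, the bounds on $|f|_{0,r}$ are not needed.
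\item[(b)] The fields $\sigma^{-1}D\!\int\! f$, $\sigma^{-1}D\delta(f)$ and $\av f$ are in $\Q_\sigma$, and $\|\delta(f)\|_r\le C_rn$. In particular, derived fields are in $\Q_1$.
\item[(c)] At $\ts$, $\delta(f)/\sqrt{n\sigma}\in\Q_{\sqrt{n\sigma}}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $f_s$, $s\in[0,1]^k$, be the multi-affine interpolation of the values $f(x_0,\varphi+\sum_{l\in A}x_l)$, $A\subset\{1,\dots,k\}$. Then
\[
D_{x_1}\cdots D_{x_k}G(f)=\int_{[0,1]^k}\partial_{s_1}\cdots\partial_{s_k}G(f_s)\,ds .
\]
The chain rule gives a sum over the partitions of $\{1,\dots,k\}$. A block $A$ contributes $\partial_{s_A}f_s$, a convex combination of values of $D_{x_A}f$ with at most $k$ points added. By H\"older's inequality, the array of $G(f)$ is at most $C\sum\prod_Aa_{|A|,r'}(i_0,i_A)$, summed over the partitions, for some $r'$. The factors share only the index $i_0$. Sum first over the blocks that do not contain the fixed index. This gives the bound $C\sigma^k$.

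(b) Iterating \eqref{gnz} bounds the factorial moments of $N=\Phi(\Delta_i)$. For any field $F$, \eqref{gnz} also gives
\[
\E\Big|\sum_{x\in\Phi_{\Delta_i}}F(x,\Phi+\xi-x)\Big|^r\le\E\int_{\Delta_i}(N+1)^{r-1}|F(x,\Phi+\xi)|^r\lambda(x,\Phi)\,\mu(dx).
\]
The points of $\xi$ add at most $r$ terms. Hence the sum of $F$ over the points of a cell, like its integral over the cell, has $\|\cdot\|_r$ at most $C\sup_{x\in\Delta_i}\|F(x,\cdot)\|_{2r}$. For $\mathbf x=(x_0,\dots,x_k)$, iterating \eqref{Ddelta} gives
\[
D_{\mathbf x}\delta(f)=\sum_{l=0}^kD_{\mathbf x\setminus x_l}f(x_l,\varphi)+\sum_{y\in\varphi_\Lambda}D_{\mathbf x}f(y,\varphi-y)-{\textstyle\int} D_{\mathbf x}(f\lambda).
\]
Splitting the last two terms into cells yields $|D\delta(f)|_{k,r}\le C\sigma^{k+1}$. The same holds for $D\!\int\! f$, and \eqref{func} gives $\av f\in\Q_\sigma$.

(c) We may take $f$ real and $r$ even. Let $X=\delta(f)$. By \eqref{dual} and (b),
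\[
\E X^r=n\E\,\av{\lambda f\,D(X^{r-1})}\le Cn\sigma\big(\|X\|_{L^r}+\sigma\big)^{r-2}.
\]
Since $\sigma\le n$, this gives $\|X\|_{L^r}\le C\sqrt{n\sigma}$. Adding $r$ points changes $X$ by $O(\sigma)$ in $L^r$. Conclude by (b) and \eqref{func}.
\end{proof}

\begin{lemma}\label{decay}
Let $\Theta$ be a real functional and $\sqrt{\sigma/n}\le\varrho\le1$. Suppose that $f=(e^{iD\Theta}-1)/\varrho$ is in $\Q_\sigma$, and that $B=\av{\lambda|f|^2}\ge c$ w.o.p. Then for every $K$,
\[
|\E e^{i\Theta}|\le C_K\big(\sqrt{\sigma/n}/\varrho\big)^K+C_Kn^{-K}.
\]
\end{lemma}

\begin{proof}
Put $\varsigma=\sqrt{n\sigma}$, and let $G$ be tame with $G(y)=1/y$ for $y\ge c$. Given a functional $F\in\Q_\varsigma$, let $F_1=FG(B)$. Then
\[
D(F_1e^{i\Theta})=e^{i\Theta}\big(\varrho fF_1+(1+\varrho f)DF_1\big).
\]
Formula \eqref{dual}, applied to the complex conjugate $f^*$, gives
\[
\E[F_1Be^{i\Theta}]=\frac{\varsigma}{n\varrho}\E[F_2e^{i\Theta}],\qquad
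F_2=F_1\frac{\delta(f^*)}\varsigma-\av{\lambda f^*(1+\varrho f)\tfrac n\varsigma DF_1}.
\]
By Lemma~\ref{calc} and \eqref{func}, $F_2\in\Q_\varsigma$. Since $F_1B=F$ w.o.p., the left side is $\E[Fe^{i\Theta}]+O(n^{-K})$. Iterate $K$ times from $F=1$.
\end{proof}

\section{Frequency of isolated configurations}\label{a-pat}

Assume \textbf{[Hom]}, and let $N_j$ count the points in $j+[0,1)^d$. Conditionally on the configuration outside this cell, \eqref{gnz} gives $(k+1)\Pp(N_j=k+1\mid\cdot)\le K_0\Pp(N_j=k\mid\cdot)$. So the conditional law of $N_j$ is dominated by the Poisson law of mean $K_0$. Revealing the cells one by one, we may couple $N_j\le N_j'$ with independent Poisson variables $N'_j$. This gives the exponential moments in \textbf{[Mod]}.

Fix $k$ and $B=\{|x|\le\ell\}$. For a large constant $C_1$ put
\[
\psi_j=\psi\big((|j|-\ell-2\sqrt d)^+\big),\quad\varpi_j=\psi_j+\sum_i\psi_i\psi_{j-i},\quad
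\Xi(\varphi)=\sum_{j\in\Z^d}\varpi_j\big(e^{C_1N_j(\varphi)}-1\big).
\]
The weights $\varpi_j$ are summable. If $\Xi(\varphi)<1$, the cells meeting $B$ are empty. By convexity, for $y$ in cell $i$,
\begin{equation}\label{jensen}
e^{CN_\psi(y,\varphi)}-1\le C'\sum_j\psi_{j-i}\big(e^{C'N_j(\varphi)}-1\big).
\end{equation}

Let $\Xi'_i$ be $\Xi$ computed from the $N'_j$ with origin at $i$. If $G$ is Lipschitz, a sum of $G(\Xi_i')$ over $O(n)$ sites is within $O(\sqrt n)$ of its mean in every $L^r$. Indeed, its martingale difference at cell $j$ has norm at most $C_r\sum_i\varpi_{j-i}$. These norms are bounded and sum to $O(n)$, so Burkholder's inequality applies. With $G(y)=y$, \eqref{mod} and \eqref{jensen} give $\|A_h\|\le C$ w.o.p.

A \emph{site} is a point of $\ell'\Z^d$, for a large integer $\ell'$, in the cube concentric with a given quadrat $\Lambda_{j_0}$ and of half its side. We take coordinates centered at the site under consideration.

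\begin{lemma}\label{pattern}
(a) Let $x\in B$, and let $\xi$ have at most $k$ points, all in $B$. For $f=\lambda$ or $v$, we have $|f(x,\xi+\varphi)-f(x,\xi)|\le C\Xi(\varphi)$. Moreover, uniformly over sites,
\[
|D_xI(\xi+\varphi)-D_x\mathcal I_{u^{(j_0)}}(\xi)|\le C\Xi(\varphi)+o(1).
\]
(b) Let $E\subset B^k$ have positive measure and let $\eps>0$. Call a site \emph{occupied} if $\Phi=\xi+\varphi$ with $\xi\in E$ and $\Xi(\varphi)\le\eps$. For $\ell'$ large, there are w.o.p.\ at least $cn$ occupied sites.
\end{lemma}

\begin{proof}
(a) Add the points of $\varphi$ one at a time and use \eqref{mod}. For $f=\lambda$, $u$ or $u\lambda$, the value $f(y,\xi)$ changes by at most $C(e^{CN_\psi(y,\varphi)}-1)$. The value $D_xf(y,\xi)$ changes by at most $\psi(|x-y|)$ times this bound. By \eqref{jensen}, the resulting change in \eqref{Ddelta} is at most $C\Xi(\varphi)$. The new terms, indexed by $y\in\varphi$, total at most
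\[
C\sum_i\psi_iN_i\Big(1+\sum_j\psi_{j-i}(e^{C'N_j}-1)\Big)\le C\Xi(\varphi),
\]
because $N_i(e^{C'N_j}-1)\le e^{C_1\max(N_i,N_j)}-1$. The remaining integral outside $\Lambda_{j_0}$ is at most $C\int_{\Lambda_{j_0}^c}\psi(|x-y|)dy=o(1)$.

(b) Shrink $E$ and $\eps<1$ so that, by (a), $\prod_l\lambda(y_l,\varphi+y_1+\dots+y_{l-1})\ge c$ whenever $(y_1,\dots,y_k)\in E$ and $\Xi(\varphi)\le\eps$. Choose $\ell'>4\ell+4\sqrt d$ with $e^{C_1k}\sum_{|j|\ge\ell'/2}\varpi_j\le\eps/2$.

Call a site \emph{vacant} if $\Xi(\Phi)\le\eps/2$. The number $V$ of vacant sites is at least $\sum_i(1-2\Xi_i'/\eps)^+$. Since $\Pp(\Xi_0'\le\eps/4)>0$, the concentration bound above gives $V\ge c_2n$ w.o.p. This settles the case $k=0$.

Let $V'$ be the number of occupied sites, and let $\mathcal A$ be a set of $r=\lfloor\eta n\rfloor$ sites. If these are vacant, inserting an element of $E$ at each makes them occupied. No other site becomes occupied, since $\Xi$ is increasing. Applying \eqref{gnz} $kr$ times gives, with $c_3=c\mu^{\otimes k}(E)/k!$,
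\[
\Pp(\mathcal A\text{ occupied},\ V'\le2r)\ge c_3^r\,\Pp(\mathcal A\text{ vacant},\ V'\le r).
\]
Summing over $\mathcal A$ gives $4^r\ge(c_2c_3n/r)^r\,\Pp(V\ge c_2n,\ V'\le r)$. For small $\eta$ the last probability is exponentially small in $n$.
\end{proof}

\end{document}
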